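\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\hF}{h_{\mathcal{F}}}
\newcommand{\kb}{\overline{\kappa}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\age}{\operatorname{age}}
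\newcommand{\mult}{\operatorname{mult}}

\title{Integral points on the Siegel modular varieties $A_g(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integral points on the coarse moduli space $A_g(n)$ correspond to abelian varieties with potentially good reduction. We compute the logarithmic Kodaira dimension of $A_g(n)$ for all $g$ and $n$. It is $-\infty$ for $A_1$, $A_2$ and $A_2(2)$, it is $0$ for $A_3$, and it is maximal otherwise. In the first three cases, the points integral over $\Z$ are Zariski dense and grow polynomially. Assuming Vojta's inequality, we show that outside a proper closed subset the integral points grow subpolynomially on $A_3$, and satisfy a Szpiro-type height bound in all remaining cases.
\end{abstract}

\section{Introduction}

The finiteness theorems of Shafarevich and Faltings \cite{Fal83} require good reduction over the ground field. They become false if one asks only for \emph{potentially} good reduction, as the elliptic curves with integral $j$-invariant show. Yet this weaker condition is the one that describes integral points on the Siegel modular variety $A_g(n)$, the coarse moduli space of principally polarised abelian varieties of dimension $g$ with level $n$ structure.

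Box and Le Fourn \cite{BLF} worked with potentially good reduction on $A_2(2)$. After removing the ten divisors of products of elliptic curves, they bounded the heights of $S$-integral points by Runge's method when $|S|<3$, and by Baker's method, under a further hypothesis, when $|S|<10$. Related effective results are due to von K\"anel \cite{vK} for hyperelliptic curves and to von K\"anel and Kret \cite{vKK} for coarse Hilbert moduli schemes. For general $g$, Abramovich and V\'arilly-Alvarado \cite{AVA} applied Vojta's conjecture to large levels. Proofs of that conjecture were announced in December 2026 (\cite{AAC}, \cite{OAI}; see \cite[Appendix A]{Kra} for an account).

Our subject is $A_g(n)$ itself, for all $g$ and $n$, with no divisor removed. We write $A_g=A_g(1)$. If $S$ is a finite set of places of a number field $K$ containing the archimedean ones, a point of $A_g(n)(K)$ is \emph{$S$-integral} when its abelian variety has potentially good reduction outside $S$.

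What Vojta's conjecture says about these points depends on the logarithmic Kodaira dimension $\kb$ of a desingularisation of $A_g(n)$. For $n\leq 2$ this need not agree with that of the moduli stack. Our first result determines it.

\begin{theorem}\label{thmkod}
We have
\[
\kb(A_g(n))=\begin{cases}
-\infty & \text{if } (g,n)=(1,1),\ (2,1) \text{ or } (2,2),\\
0 & \text{if } (g,n)=(3,1),\\
g(g+1)/2 & \text{otherwise.}
\end{cases}
\]
For each $k\geq1$, the logarithmic $k$-canonical forms on $A_3$ are the constant multiples of $(E_4\,d\tau)^k$, where $E_4$ is the theta series of the lattice $E_8$.
\end{theorem}

The moduli space of abelian threefolds is thus of logarithmic Calabi--Yau type. To state the arithmetic counterpart of the three cases, let $h$ be a Weil height on the Satake compactification attached to modular forms of weight one. For $V\subset A_g(n)$ open, let $N_V(K,S;B)$ be the number of $S$-integral points $P\in V(K)$ with $h(P)\leq\log B$.

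\begin{theorem}\label{thmdense}
Let $(g,n)$ be $(1,1)$, $(2,1)$ or $(2,2)$. For every non-empty open $V\subset A_g(n)$ and all large $B$, we have
\[
N_V(\Q,\{\infty\};B)\gg B^{1/2}.
\]
Moreover, the genus $2$ curves over $\Q$ which have six rational Weierstrass points, and whose jacobian has potentially good reduction at every prime, are Zariski dense in moduli.
\end{theorem}

By \cite[Corollary 2]{BLF}, each of these curves fails to have potentially good reduction at two primes or more. The theorem shows that the ten divisors cannot be restored in the Runge bound of \cite{BLF}, even when $|S|=1$.

\begin{theorem}\label{thmvojta}
Assume Vojta's inequality, as stated in Section \ref{subsecvojta}, and let $\eps>0$.
\begin{itemize}
\item[$(a)$] For all $K$ and $S$, there is a non-empty open $V\subset A_3$ such that
\[
N_V(K,S;B)\ll B^{\eps}.
\]
\item[$(b)$] Let $(g,n)\notin\{(1,1),(2,1),(2,2),(3,1)\}$ and $d\geq1$. Put $c=3$ if $(g,n)=(4,1)$, and $c=g+1$ otherwise. There are a non-empty open $V\subset A_g(n)$ and a constant $C$, depending only on $g,n,d,\eps$, with the following property. If $P\in V(\overline{\Q})$ is $S$-integral over $K=\Q(\zeta_n)(P)$ and $[K:\Q]\leq d$, then the stable Faltings height of its abelian variety $A$ satisfies
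\[
\hF(A)\leq\frac{1+\eps}{c}\cdot\frac{\log|\Delta_K|+\log N_S}{[K:\Q]}+C.
\]
Here $\Delta_K$ is the discriminant of $K$ and $N_S$ is the product of the norms of the finite places in $S$.
\end{itemize}
\end{theorem}

Primes at which $A$ has bad but potentially good reduction do not enter the bound in $(b)$. This gives a generic form of the Shafarevich conjecture for potentially good reduction.

\begin{corollary}\label{corshaf}
Assume Vojta's inequality, and fix $K$ and $S$. For $g\geq4$, the principally polarised abelian varieties of dimension $g$ over $K$ with potentially good reduction outside $S$ are not Zariski dense in moduli. The same holds for the curves of genus $3$ over $K$ with potentially good reduction outside $S$.
\end{corollary}

\begin{remark}
For $n\geq3$, Theorem \ref{thmkod} is due to Mumford \cite{Mum}. For $g\geq5$ it follows from his result and Tai's theorem \cite{Tai} that $A_g$ has canonical singularities, and Tai's criterion also handles $n=2$, $g\geq3$. The new cases of substance are $A_3$ and $A_4$, whose singularities are not canonical. For $k=1$, the assertion about $A_3$ agrees with Hain's computation of $H^6(A_3)$ \cite{Hai}.
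\end{remark}

\begin{remark}
Theorems \ref{thmkod} and \ref{thmdense} are unconditional. We have not checked the announced proofs of Vojta's conjecture, so we keep it as a hypothesis elsewhere. The classification is incomplete in one respect: we do not decide whether the $S$-integral points of $A_3$ are Zariski dense for some $K$ and $S$. Note also that for $n=1$ one cannot take $V=A_g$ in Theorem \ref{thmvojta}, because of products of elliptic curves with integral $j$-invariants.
\end{remark}

Section \ref{secsetup} fixes the notions of integrality and of logarithmic form, and finds the only type of fixed point which can prevent a form from extending. In Section \ref{seckod} we prove Theorems \ref{thmkod} and \ref{thmdense}. The main step plays the vanishing forced by that fixed point against the vanishing forced at the cusp by the geometry of abelian surfaces. Section \ref{secarith} contains the proofs of Theorem \ref{thmvojta} and Corollary \ref{corshaf}.

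\section{Setting up the problem}\label{secsetup}

We write $e(x)=\exp(2\pi ix)$, and $\{x\}\in[0,1)$ for the fractional part of $x$.

\subsection{The varieties and their integral points}

Let $\Hcal_g$ be the Siegel half space and $\Gamma_g(n)$ the kernel of reduction modulo $n$ on $\Sp_{2g}(\Z)$. The variety $A_g(n)=\Gamma_g(n)\backslash\Hcal_g$ has dimension $N=g(g+1)/2$ and is defined over $\Q(\zeta_n)$. Its Satake compactification $A_g(n)^*$ carries the ample $\Q$-line bundle $\lambda$ of modular forms of weight one. All heights are absolute and logarithmic. The height $h=h_\lambda$ satisfies
\begin{equation}\label{eqfalt}
|h(P)-\hF(A)|\ll\log(2+|h(P)|),
\end{equation}
where $A$ is the abelian variety of $P$ (\cite{Fal83}, see also \cite{Paz}).

The variety $A_g$ is the generic fibre of the coarse moduli scheme $\Acal_g$ over $\Z$, which is open in its projective minimal compactification $\Acal_g^*$ \cite[Chapter V]{FC}. An abelian variety has potentially good reduction at a place exactly when its moduli point reduces into $\Acal_g$.

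\subsection{Logarithmic forms}

\begin{definition}
A \emph{model} of $A_g(n)$ is a birational morphism $\pi:X\to A_g(n)^*$, with $X$ smooth and projective, such that the reduced inverse image $D$ of the boundary is a simple normal crossings divisor. The \emph{logarithmic $k$-canonical forms} are the sections of $k(K_X+D)$, and $\kb(A_g(n))$ is the Iitaka dimension of $K_X+D$.
\end{definition}

These notions do not depend on the model \cite[Chapter 11]{Iit}. Exceptional divisors above the interior of $A_g(n)$ are not part of $D$, since integral points are allowed to meet them.

Put $d\tau=\bigwedge_{i\leq j}d\tau_{ij}$. If $F$ is a modular form of weight $k(g+1)$ for $\Gamma_g(n)$, then $F\,d\tau^k$ is a rational $k$-canonical form on $X$.

\begin{lemma}\label{lemlog}
\hspace*{\fill}
\begin{itemize}
\item[$(a)$] The form $F\,d\tau^k$ has a pole of order at most $k$ along every prime divisor of $X$.
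\item[$(b)$] Let $\omega$ be a logarithmic $k$-canonical form. Let $Y$ be a connected complex manifold of dimension $N$, and $\psi:Y\to A_g(n)$ a holomorphic map whose image has non-empty interior. Then $\psi^*\omega$ is holomorphic.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Let $(X',D')$ be a smooth toroidal compactification of $A_g(3n)$ with normal crossings boundary. By \cite[Proposition 3.4]{Mum}, $\omega=F\,d\tau^k$ is a section of $k(K_{X'}+D')$. It therefore has a pole of order at most $k$ along every prime divisor $E'$ on every smooth modification of $X'$. A given prime divisor $E\subset X$ is dominated by some such $E'$, with ramification index $r$ say, and
\[
\ord_{E'}\omega+k=r(\ord_E\omega+k).
\]

$(b)$ Since $X\setminus D\to A_g(n)$ is projective and birational, $\psi$ lifts to a meromorphic map to $X\setminus D$, holomorphic outside a subset of codimension at least $2$. Hartogs' theorem applies.
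\end{proof}

\subsection{Fixed points of small age}

Let $\gamma\in\Sp_{2g}(\Z)$ fix $\tau_0\in\Hcal_g$. Its eigenvalues can be written $e(\pm t_1),\dots,e(\pm t_g)$ in such a way that $\gamma$ acts on the tangent space at $\tau_0$ with eigenvalues $e(t_i+t_j)$, $i\leq j$. Its automorphy factor of weight one at $\tau_0$ is then $e(-\sum t_i)$. We set
\[
\age(\gamma)=\sum_{i\leq j}\{t_i+t_j\}.
\]
For $g\geq5$ the next lemma is due to Tai \cite{Tai}. The argument below covers $g=3$ and $g=4$ at the same time.

\begin{lemma}\label{lemage}
Suppose that $g\geq3$, $\gamma\neq\pm1$ and $\age(\gamma)<1$. Then $g\in\{3,4\}$ and $\age(\gamma)=(g+1)/6$. Up to reordering and replacing $\gamma$ by $-\gamma$, we have $(t_1,\dots,t_g)\equiv(1/6,0,\dots,0)$ modulo $1$.
\end{lemma}

\begin{proof}
Put $u_i=\{2t_i\}$, so that $\sum u_i<1$, and write $t_i\equiv(u_i+\eps_i)/2$ with $\eps_i\in\{0,1\}$. For $i<j$ we have $u_i+u_j<1$, hence
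\[
\{t_i+t_j\}=\frac{u_i+u_j}{2}+\frac{|\eps_i-\eps_j|}{2}.
\]
If $b$ of the $\eps_i$ are equal to $1$, summation gives
\[
\age(\gamma)=\frac{g+1}{2}\sum_i u_i+\frac{b(g-b)}{2}.
\]
As $g\geq3$, this forces $b\in\{0,g\}$. Changing the sign of $\gamma$ if necessary, we may take $t_i=u_i/2\geq0$, and then $\sum t_i=\age(\gamma)/(g+1)<1/4$.

The identity $\sin^2(x+y)=\sin^2x+\sin^2y+2\sin x\sin y\cos(x+y)$ now yields
\[
0<2g-\operatorname{tr}\gamma=\sum_i4\sin^2(\pi t_i)\leq4\sin^2\Big(\pi\sum_i t_i\Big)<2 .
\]
Thus the numbers $4\sin^2(\pi t_i)$ add up to $1$. The non-zero ones form a Galois-stable multiset of positive algebraic integers, so their product is at least $1$. Hence there is only one of them, it equals $1$, and the corresponding $t_i$ is $1/6$.
\end{proof}

We call such a $\gamma$ \emph{exceptional}. Torsion elements of $\Gamma_g(n)$ have order at most $2$ when $n\geq2$, so exceptional elements occur only for $n=1$.

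\section{The logarithmic Kodaira dimension}\label{seckod}

For every $g$, we denote by $E_4$ the theta series of the lattice $E_8$. It is a non-zero modular form of weight $4$ for $\Sp_{2g}(\Z)$.

\subsection{Extending modular forms}

The proof of the next proposition uses the local computation underlying the Reid--Tai criterion \cite{Tai}.

\begin{proposition}\label{propext}
\hspace*{\fill}
\begin{itemize}
\item[$(a)$] On $A_3$, the form $E_4\,d\tau$ is logarithmic.
\item[$(b)$] For $(g,n)$ and $c$ as in Theorem \ref{thmvojta}$(b)$, a positive multiple of $K_X+D-c\,\pi^*\lambda$ is linearly equivalent to an effective divisor.
\end{itemize}
\end{proposition}

\begin{proof}
Let $F$ have weight $k(g+1)$. By Lemma \ref{lemlog}$(a)$, the form $F\,d\tau^k$ is logarithmic as soon as it is regular along every prime divisor $E\not\subset D$.

Take a small polydisc around a general point $x$ of $E$, with coordinates $(y,y')$ and $E=\{y=0\}$, and let $\tau_0\in\Hcal_g$ lie above $\pi(x)$. Away from $E$, this polydisc maps to the locus over which $\Hcal_g\to A_g(n)$ is unramified. The monodromy around $E$ is an element $\gamma$ of the stabiliser of $\tau_0$, of order $r$ modulo $\pm1$. After the substitution $y=s^r$, Riemann's extension theorem gives a holomorphic lift $\varphi$ of $\pi$ to $\Hcal_g$ with
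\begin{equation}\label{eqlift}
\varphi(e(1/r)s,y')=\gamma\cdot\varphi(s,y').
\end{equation}
If $r=1$, the form is regular along $E$. This is always the case when $g\leq2$ in part $(b)$.

Suppose $r>1$, and choose coordinates $w_{ij}$ at $\tau_0$ on which $\gamma$ acts by $e(t_i+t_j)$. By \eqref{eqlift}, $w_{ij}\circ\varphi$ is divisible by $s^{r\{t_i+t_j\}}$. The jacobian of $\varphi$ is therefore divisible by $s^{r\age(\gamma)-1}$. Since $dy=rs^{r-1}ds$, we find
\begin{equation}\label{eqord}
\ord_E(F\,d\tau^k)\geq\frac1r\ord_s(F\circ\varphi)+k(\age(\gamma)-1).
\end{equation}
By Lemma \ref{lemage}, the right side is non-negative unless $\gamma$ is exceptional. In that case, the automorphy factor of $\gamma$ in weight $4$ is a primitive cube root of unity along its fixed locus. Comparing leading terms in $s$ by means of \eqref{eqlift} shows that $\frac1r\ord_s(E_4\circ\varphi)\equiv\pm1/3$ modulo $1$. In particular,
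\[
\frac1r\ord_s(E_4\circ\varphi)\geq\frac13 .
\]
For $g=3$ we have $\age(\gamma)-1=-1/3$, which proves $(a)$. For $g=4$ we have $\age(\gamma)-1=-1/6$, so that \eqref{eqord} is non-negative if $k$ is even and $E_4^{k/2}$ divides $F$.

For $(b)$, put $F_0=E_4^{k/2}$ if $(g,n)=(4,1)$, and $F_0=1$ otherwise. We have shown that $GF_0\,d\tau^k$ is logarithmic for every modular form $G$ of weight $ck$. When $k$ is sufficiently divisible, these $G$ have no common zero on $A_g(n)^*$. Hence $F_0\,d\tau^k$ is a regular section of $k(K_X+D-c\,\pi^*\lambda)$.
\end{proof}

\subsection{Vanishing along products in dimension three}

We now show that there are no other logarithmic forms on $A_3$. Write
\[
\tau=\begin{pmatrix}\tau_1&z\\ {}^tz&\tau'\end{pmatrix},\qquad \tau_1\in\Hcal_1,\quad z\in\C^{g-1},\quad\tau'\in\Hcal_{g-1},
\]
put $\rho=e(1/3)$, and fix $k\geq1$.

\begin{definition}
Let $V_g$ be the space of modular forms of weight $4k$ for $\Sp_{2g}(\Z)$ which, along $\{\tau_1=\rho,\ z=0\}$, belong to the ideal generated by the monomials $(\tau_1-\rho)^iz^J$ with $2i+|J|\geq2k$.
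\end{definition}

\begin{lemma}\label{lemnec}
Every logarithmic $k$-canonical form on $A_3$ is equal to $F\,d\tau^k$ for some $F\in V_3$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemlog}$(b)$ with $Y=\Hcal_3$, such a form is $F\,d\tau^k$ with $F$ holomorphic, hence modular of weight $4k$. A matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)\subset\Sp_{2g}(\Z)$ acts by
\begin{equation}\label{eqsl2}
(\tau_1,z,\tau')\longmapsto\left(\frac{a\tau_1+b}{c\tau_1+d},\ \frac{z}{c\tau_1+d},\ \tau'-\frac{c\,{}^tzz}{c\tau_1+d}\right).
\end{equation}
Choose the matrix fixing $\rho$ for which $c\bar\rho+d=e(1/6)$. In the coordinates
\[
w=\frac{\tau_1-\rho}{\tau_1-\bar\rho},\qquad \tilde z=\frac{z}{\tau_1-\bar\rho},\qquad \tilde\tau=\tau'-\frac{{}^tzz}{\tau_1-\bar\rho},
\]
it acts by $(w,\tilde z,\tilde\tau)\mapsto(e(1/3)w,e(1/6)\tilde z,\tilde\tau)$. Consequently, the image in $A_3$ of the point
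\[
(w,\tilde z_1,\tilde z_2,\tilde\tau)=(\alpha s^2,\ s,\ \beta s,\ \tilde\tau)
\]
is a holomorphic function of $(y,\alpha,\beta,\tilde\tau)$, where $y=s^6$ is small. Under this substitution,
\[
dw\wedge d\tilde z_1\wedge d\tilde z_2=s^3\,d\alpha\wedge ds\wedge d\beta=\frac{1}{6s^2}\,d\alpha\wedge dy\wedge d\beta .
\]
By Lemma \ref{lemlog}$(b)$, the function $F(\alpha s^2,s,\beta s,\tilde\tau)$ is divisible by $s^{2k}$. Distinct monomials $w^i\tilde z^J$ give distinct monomials in $\alpha,\beta,s$, so only those with $2i+|J|\geq2k$ occur in $F$. Finally, $w$ and $\tilde z$ differ from $\tau_1-\rho$ and $z$ by a unit.
\end{proof}

The curve used in the following proof is the one with which Steffens \cite{Ste} computed the Seshadri constant of a general principally polarised abelian surface.

\begin{lemma}\label{lemmult}
Let $J$ be the jacobian of a smooth curve of genus $1$ or $2$, with theta divisor $\Theta$, and let $m\geq0$. A non-zero section of $\Ocal_J(2m\Theta)$ vanishes to order at most $3m$ at the origin.
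\end{lemma}

\begin{proof}
In genus $1$ the order is at most the degree $2m$. In genus $2$, only the numerical class of $\Theta$ matters, so we may take $\Theta$ symmetric. It is then a smooth curve through exactly six points of $J[2]$. No non-zero translation preserves it, so multiplication by $2$ maps it birationally onto an irreducible curve $C$. We have $C\equiv4\Theta$ and $\mult_0C=6$.

Write the divisor of the section as $aC+R$, where $R$ is effective and does not contain $C$. Then $R\equiv(2m-4a)\Theta$ with $2m-4a\geq0$, and
\[
6\mult_0R\leq R\cdot C=8(2m-4a).
\]
The order of vanishing is thus at most $6a+\frac43(2m-4a)\leq6a+\frac32(2m-4a)=3m$.
\end{proof}

We combine this with a comparison of Taylor and Fourier--Jacobi expansions, of the kind used by Aoki \cite{Aok} in genus $2$.

\begin{proposition}\label{propdim}
For $g\leq3$, we have $\dim V_g\leq1$.
\end{proposition}

\begin{proof}
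Recall that a non-zero modular form $f$ of weight $w$ for $\SL_2(\Z)$ satisfies
\begin{equation}\label{eqvalence}
\ord_\infty f+\tfrac13\ord_\rho f\leq\frac{w}{12}.
\end{equation}
In genus $1$, the only zeros of $E_4$ are simple zeros along the orbit of $\rho$, so $V_1=\C E_4^k$.

Let $g\in\{2,3\}$ and let $F\in V_g$ be non-zero. Write $F=\sum_{i\geq j}F_i$, where $F_i$ is homogeneous of degree $i$ in $z$ and $F_j\neq0$. We claim that $j=0$.

Fix $z$ and $\tau'$ such that $f(\tau_1)=F_j(\tau_1,z,\tau')$ is not identically zero, and such that $\tau'$ is the period matrix of the jacobian $J$ of a smooth curve. Taking the terms of degree $j$ in the transformation law of $F$ under \eqref{eqsl2}, we see that $f$ is modular of weight $4k+j$. Since $F\in V_g$, we have
\[
\ord_\rho f\geq k-j/2 .
\]
Consider next the Fourier--Jacobi expansion $F=\sum_{m\geq0}\phi_m(z,\tau')e(m\tau_1)$. As a function of $z$, the coefficient $\phi_m$ is a section of $\Ocal_J(2m\Theta)$, and it vanishes to order at least $j$ at the origin. By Lemma \ref{lemmult}, it is zero when $3m<j$. Hence
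\[
\ord_\infty f\geq j/3 .
\]
Now \eqref{eqvalence} gives
\[
\frac j3+\frac k3-\frac j6\leq\frac k3+\frac j{12},
\]
so $j=0$ as claimed.

For fixed $\tau'$, the function $F(\tau_1,0,\tau')$ lies in $V_1$. Therefore
\[
F(\tau_1,0,\tau')=E_4(\tau_1)^k\,G(\tau')
\]
with $G$ a modular form of weight $4k$ and genus $g-1$. The form $F$ is invariant under exchange of the first two indices, so it also satisfies the vanishing condition with respect to the second row of $\tau$. Setting $z=0$ in that condition shows that $G\in V_{g-1}$. By the claim, the linear map $F\mapsto G$ is injective, whence $\dim V_3\leq\dim V_2\leq\dim V_1=1$.
\end{proof}

\subsection{Rational curves on $A_2(2)$}\label{subseclines}

As in \cite{BLF}, we view $A_2(2)^*$ inside $\PP^9$ through the fourth powers of the ten even theta constants $\theta_m$, $m=(m',m'')\in\F_2^2\times\F_2^2$ \cite{vdG}. The duplication formula \cite[Chapter IV]{Igu} reads $\theta_m(\tau)^2=Q_m(u)$, where
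\[
u_\sigma=\theta_{(\sigma,0)}(2\tau),\qquad Q_m(u)=\sum_{\sigma\in\F_2^2}(-1)^{\sigma\cdot m''}u_\sigma u_{\sigma+m'}.
\]
The ten $Q_m$ span all quadrics in four variables. So $u\mapsto(Q_m(u)^2)_m$ is a finite morphism $\PP^3\to\PP^9$, defined over $\Q$. Its image is an irreducible threefold containing $A_2(2)$, and we obtain a finite surjection
\[
\Phi:\PP^3\longrightarrow A_2(2)^* .
\]
The boundary of $A_2(2)^*$ is a curve contained in the coordinate hyperplanes. Its inverse image $\Sigma\subset\PP^3$ is therefore a curve, contained in $\{\prod Q_m=0\}$.

By Rosenhain's formulae (recalled in \cite[Section 2.5]{BLF}), $\Phi(u)$ represents the jacobian of $C_u:y^2=x(x-1)(x-\lambda_1)(x-\lambda_2)(x-\lambda_3)$, where
\[
\lambda_1=\frac{Q_{0000}Q_{0010}}{Q_{0001}Q_{0011}},\qquad
\lambda_2=\frac{Q_{0010}Q_{1100}}{Q_{0001}Q_{1111}},\qquad
\lambda_3=\frac{Q_{0000}Q_{1100}}{Q_{0011}Q_{1111}}.
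\]
This holds for general $u$, and so by continuity whenever no $Q_m(u)$ vanishes and $C_u$ has genus $2$.

\begin{lemma}\label{lembase}
The point $u_0=(u_{00},u_{01},u_{10},u_{11})=(1,1,1,0)$ lies outside $\Sigma$, and $\Phi(u_0)$ is integral at every prime.
\end{lemma}

\begin{proof}
At $u_0$, the quadrics $Q_{0000},Q_{0001},Q_{0010},Q_{0011},Q_{1100},Q_{1111}$ take the values $3,1,1,-1,2,-2$, and the other four take the value $2$. Thus $u_0\notin\Sigma$, and $C_{u_0}$ is the curve $y^2=x(x^2-1)(x^2-9)$. The map $x\mapsto(x-\sqrt{-3})/(x+\sqrt{-3})$ sends its branch points to the sixth roots of unity. So over $\overline{\Q}$ it is the curve $y^2=x^6-1$, whose jacobian is isogenous to a product of two elliptic curves with $j$-invariant $0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thmkod} and \ref{thmdense}}

\noindent\textbf{Proof of Theorem \ref{thmkod}.}
The variety $A_1$ is the affine line. A general line in $\PP^3$ misses $\Sigma$. Hence, for a model of $A_2(2)$ or of $A_2$, there is a covering family of complete rational curves $L\subset X$ disjoint from $D$. For these $(K_X+D)\cdot L=K_X\cdot L<0$, and so $\kb=-\infty$.

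The assertions about $A_3$ follow from Proposition \ref{propext}$(a)$, Lemma \ref{lemnec} and Proposition \ref{propdim}. In the remaining cases, $K_X+D$ is big by Proposition \ref{propext}$(b)$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thmdense}.}
For $A_1$, take the points with $j\in\Z$. For $g=2$, let $V'\subset\PP^3$ be the inverse image of $V$. The lines joining $u_0$ to $\Sigma$ sweep out a set of dimension at most $2$. We can thus choose $u_1\in\Z^4$ such that the line $\ell(t)=u_0+tu_1$ misses $\Sigma$ and meets $V'$.

This line gives a morphism $\mathbb{A}^1_\Q\to A_2$, which extends to $\mathbb{A}^1_{\Z[1/M]}\to\Acal_2$ for some $M\geq1$. For $p\mid M$, the set $\Acal_2(\Z_p)$ is open in $A_2(\Q_p)$, and it contains the image of $t=0$ by Lemma \ref{lembase}. After replacing $M$ by a power, $\Phi(\ell(t))$ is integral at every prime for all $t\in M\Z$.

The $u_\sigma$ have weight $1/2$, so $h(\Phi(\ell(t)))=2\log|t|+O(1)$ for $t\neq0$. The map from the line to $A_2(n)$ has finite fibres, and $\ell(t)\in V'$ for all but finitely many $t$. This gives the lower bound. The curves $C_{\ell(t)}$ have six rational Weierstrass points, and $V$ was arbitrary, which proves the last assertion. \qed

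\section{Vojta's inequality on the coarse moduli spaces}\label{secarith}

\subsection{The inequality}\label{subsecvojta}

We use the following statement \cite[Conjecture 2.3]{Voj}; compare \cite[Theorem A]{OAI}.

\medskip
\noindent\textbf{Vojta's inequality.}
\emph{Let $X$ be a smooth projective variety over a number field $K_0$, $D$ a simple normal crossings divisor and $H$ a big divisor. Fix a model of $(X,D)$ outside a finite set of places $S_0$, as well as $d\geq1$ and $\delta>0$. There is a proper closed $Z\subset X$ such that, for all $x\notin Z$ for which $K=K_0(x)$ has degree at most $d$,}
\[
h_{K_X+D}(x)\leq\frac{1}{[K:\Q]}\Big(\log|\Delta_K|+\sum_{\mathfrak p}\log N\mathfrak p\Big)+\delta\,h_H(x)+O(1).
\]
\emph{The sum is over the primes $\mathfrak p$ of $K$, not above $S_0$, at which $x$ reduces into $D$.}

\medskip
Take a model $(X,D)$ of $A_g(n)$ over $K_0=\Q(\zeta_n)$. We identify $X$ and $A_g(n)$ over a dense open set on which $\pi$ is an isomorphism. For $S_0$ large enough, $X\to A_g^*$ extends to a morphism to $\Acal_g^*$ outside $S_0$ which sends $D$ into the boundary. An $S$-integral point can then reduce into $D$ only at primes in $S$ or above $S_0$.

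\subsection{Height bounds}

\noindent\textbf{Proof of Theorem \ref{thmvojta}$(b)$.}
By Proposition \ref{propext}$(b)$, we have $c\,h\leq h_{K_X+D}+O(1)$ outside a proper closed subset. Vojta's inequality with $H=\pi^*\lambda$ then gives
\[
(c-\delta)\,h(P)\leq\frac{\log|\Delta_K|+\log N_S}{[K:\Q]}+O(1)
\]
outside a proper closed subset. Neither this subset nor the implied constant depends on $K$ or $S$. We take $\delta$ small and apply \eqref{eqfalt}. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{corshaf}.}
The first assertion follows from Theorem \ref{thmvojta}$(b)$, \eqref{eqfalt} and Northcott's theorem.

For the second, choose a model of $A_3$ on which the reduced inverse image $D_1$ of the union of the boundary and the locus of polarised products has simple normal crossings. Suppose that $\gamma$ is exceptional, with its sign chosen as in Lemma \ref{lemage}. Then $\gamma^2-\gamma+1$ is a non-trivial idempotent endomorphism of the corresponding abelian threefold. It is symmetric for the polarisation, so the threefold is a polarised product.

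By \eqref{eqord} and Lemma \ref{lemlog}$(a)$, it follows that $F\,d\tau^k$ is a section of $k(K_X+D_1)$ for every $F$ of weight $4k$. Thus $K_X+D_1$ is big. The jacobian of a smooth curve is never a polarised product. So for a curve with potentially good reduction outside $S$, the moduli point reduces into $D_1$ only at primes in a fixed finite set. Vojta's inequality for $(X,D_1)$ now shows that these points are not dense in $A_3$. Since jacobians are dense in $A_3$, the curves are not dense in their moduli space. \qed

\subsection{Counting integral points on $A_3$}

From now on $(X,D)$ is a model of $A_3$, and $\omega=E_4\,d\tau\in H^0(X,K_X+D)$. We shall show that integral points repel one another. The idea of obtaining this from Vojta's conjecture on $X\times X$ is due to McKinnon \cite{McK}. To deal with the exceptional subvarieties of $X\times X$, we need the following lemma.

\begin{lemma}\label{lempseff}
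Let $W$ be a smooth projective variety, and let $p,q:W\to X$ be surjective morphisms such that $(p,q)$ is generically finite onto its image. Suppose that $D_W=(p^*D+q^*D)_{\mathrm{red}}$ has simple normal crossings. Then $K_W+D_W$ is pseudo-effective.
\end{lemma}

\begin{proof}
We use the following consequence of Fujino's subadditivity theorem for the logarithmic numerical dimension \cite{Fuj}. Let $f:W\to Y$ be a surjective morphism of smooth projective varieties with connected fibres, and let $D_W,D_Y$ be simple normal crossings divisors with $f^{-1}(D_Y)\subset D_W$. If $K_Y+D_Y$ has a non-zero section, and so does $K_F+D_W|_F$ for a general fibre $F$, then $K_W+D_W$ is pseudo-effective.

If $p$ is generically finite, the section $p^*\omega$ suffices. In general, we may replace $W$ by a modification, because pseudo-effectivity passes to direct images. By Stein factorisation and resolution, we may then write $p=p_0\circ f$ with $f$ as above, $p_0:Y\to X$ generically finite and $D_Y=(p_0^*D)_{\mathrm{red}}$. The form $p_0^*\omega$ is a non-zero section of $K_Y+D_Y$.

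Let $x$ be a general point of $W$, and $F$ the fibre of $f$ through it. The differential of $q$ at $x$ is surjective, and it is injective on $T_xF$. Choose a subspace $L\subset T_xW$ which contains $T_xF$ and maps isomorphically to $T_{q(x)}X$. Let $Y_0\subset Y$ be a smooth germ at $f(x)$ with tangent space $df(L)$.

By generic smoothness, $f^{-1}(Y_0)$ is a manifold of dimension $\dim X$ on which $D_W$ cuts a normal crossings divisor. The restriction of $q^*\omega$ to it is a logarithmic form of top degree, non-zero at $x$. Since $F$ has trivial normal bundle, this form restricts to a non-zero section of $K_F+D_W|_F$.
\end{proof}

Fix $K$, and enlarge $S$ so that $S$-integral points do not reduce into $D$ outside $S$. Choose a finite place $v\notin S$ and an embedding $X\subset\PP^M$, with associated height $h_X\geq0$. We write $h_{T,v}$ for the contribution of $v$ to the height relative to a closed subscheme $T$, and $\Delta\subset X\times X$ for the diagonal.

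\begin{proposition}\label{proprepel}
Assume Vojta's inequality, and let $\eps>0$. There is a proper closed $Z\subset X$ such that any two distinct $S$-integral points $P,Q\in X(K)\setminus Z$ satisfy
\begin{equation}\label{eqrepel}
h_{\Delta,v}(P,Q)\leq\eps\,(h_X(P)+h_X(Q))+O(1).
\end{equation}
\end{proposition}

\begin{proof}
We prove the statement for the pairs $(P,Q)$ lying on a given irreducible closed subset $W_0\subset X\times X$ over $K$, by induction on $\dim W_0$.

If $W_0\subset\Delta$, there is nothing to prove. If one projection of $W_0$ is not surjective, we take its image for $Z$. If $W_0$ is not geometrically irreducible, its $K$-points lie in a proper closed subset, to which the induction hypothesis applies.

Otherwise, choose a resolution $W\to W_0$ on which $\Delta$ pulls back to a divisor $T$, and such that $D_W+T$ has simple normal crossings support. Let $T'$ be the reduced sum of the components of $T$ which are not in $D_W$. Let $H$ be the pullback of $\Ocal(1,1)$ to $W$, which is big.

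Let $x\in W(K)$ lie above a pair of distinct $S$-integral points. The contribution to $h_{D_W}(x)$ of the places outside $S$ is bounded. Hence the sum over primes in Vojta's inequality for $(W,D_W+T')$, divided by $[K:\Q]$, is at most $h_{T'}(x)-h_{T',v}(x)+O(1)$. That inequality therefore gives
\[
h_{K_W+D_W}(x)+h_{T',v}(x)\leq\delta\,h_H(x)+O(1)
\]
outside a proper closed subset, for any given rational $\delta>0$. By Lemma \ref{lempseff}, $K_W+D_W+\delta H$ is big, so its height is bounded below outside a proper closed subset. There we obtain
\[
h_{T',v}(x)\leq2\delta\,h_H(x)+O(1).
\]
We have $T\leq\mu(D_W+T')$ for some integer $\mu$, and $h_{D_W,v}(x)=O(1)$ because $v\notin S$. Thus
\[
h_{\Delta,v}(P,Q)=h_{T,v}(x)+O(1)\leq2\mu\delta\,h_H(x)+O(1).
\]
With $\delta\leq\eps/(2\mu)$, this proves \eqref{eqrepel} outside a proper closed subset of $W_0$. We conclude by applying the induction hypothesis to the components of that subset.
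\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmvojta}$(a)$.}
Consider the $S$-integral points $P\notin Z$ with $h_X(P)\leq\log B$. By Proposition \ref{proprepel}, they have distinct images in $\PP^M(\Ocal_K/v^l)$ for an integer $l$ with
\[
l\log Nv\leq2\eps[K:\Q]\log B+O(1).
\]
Their number is therefore $O(B^{2\eps M[K:\Q]})$. As $\pi^*\lambda$ is big, there is a constant $C$, independent of $\eps$, such that $h_X\leq Ch+O(1)$ outside a proper closed subset. Since $\eps$ is arbitrary, the theorem follows. \qed

\end{document}
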